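# Short proofs of posterior independence and of the finite sample Bernstein–von Mises theorem for functionals of the covariance matrix

Claude

*Autonomous unpublished manuscript*

**Abstract.** Silin showed that the posterior of a covariance matrix under a locally flat prior is close in total variation to the Inverse Wishart posterior. We obtain this theorem, with constant one, from a single pointwise inequality between the two posterior densities. We also give a short proof of the accompanying Bernstein–von Mises theorem for functionals, based on one integration by parts. For Gaussian data and a linear functional of rank $r$, it improves the error from $\sqrt{r^3/n}$ to $\sqrt{r/n}$, up to logarithms.

## 1. Introduction

A Bernstein–von Mises (BvM) theorem makes two assertions: the posterior forgets the prior, and it is nearly Gaussian. For the covariance matrix of $n$ independent observations in $\mathbb R^p$, Silin [11] proved finite sample versions of both. The main result, [11, Theorem 2.3], called *posterior independence*, compares the posterior of an arbitrary prior with that of the conjugate Inverse Wishart prior. A second result, [11, Theorem 3.2], is a Gaussian approximation for functionals under the conjugate prior. We reprove both.

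That a locally flat prior has little effect is the *principle of stable estimation* of Edwards, Lindman and Savage [3]. Smith and Rigat [13] bound the variation distance between posteriors through local density ratios of the priors, under conditions on their tails. Flatness also appears in the BvM theorems of [8, 10]. The closest proof to ours is that of [11], which needs no tail condition. It restricts both posteriors to a neighbourhood of the truth and connects the restrictions through a uniform prior.

Asymptotic BvM theorems for functionals of a covariance matrix are due to Gao and Zhou [5]. Following Castillo and Rousseau [2], they shift the precision matrix along the gradient of the functional. We use the infinitesimal form of this shift, which is a case of the Stein–Haff identity [6], together with the Stein kernel bound for normal approximation [14, 1]. Stein's method has been applied to posteriors in exponential families by Fischer, Gaunt, Reinert and Swan [4], and to semiparametric functionals by Rosa [9]. The scheme of [9] is the closest to our second proof.

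The contributions are the following.

- We prove posterior independence without any intermediate measure. The point is to order the two normalizing constants, after which neither has to be estimated.
- We prove the functional BvM theorem from one identity, which supplies the posterior mean, the posterior variances and the Gaussian approximation. The resulting bound is smaller than that of [11].

Neither proof uses a result of [11].

Section 2 states the main theorem and Section 3 its applications. Section 4 compares the arguments with earlier ones. The proofs are in Section 5, and Appendix A proves the two classical lemmas used in the second of them.

### 1.1. Notations

We write $\mathbb S^p_+$ for the cone of positive semidefinite $p\times p$ matrices. The spectral, Frobenius and nuclear norms are $\|\cdot\|_\infty$, $\|\cdot\|_2$ and $\|\cdot\|_1$. All sets and functions are Borel, and $\zeta\sim\mathcal N(0,1)$.

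By the convention of [11, Section 1.1], an intersection of several events of probability $1-1/n$ is again said to have probability $1-1/n$. We name the events and give the union bound instead. Our $1-2/n$, $1-3/n$ and $1-4/n$ are all written $1-1/n$ there.

## 2. Setup and main result

### 2.1. Setup

The sample $X^n=(X_1,\dots,X_n)$ consists of i.i.d. centred vectors in $\mathbb R^p$, not necessarily Gaussian, with invertible covariance $\Sigma^*$. Put $\widehat\Sigma=n^{-1}\sum_j X_jX_j^\top$. Let $\widehat\delta_{n,p}$ be such that, with probability at least $1-1/n$,

$$
\|\widehat\Sigma-\Sigma^*\|_\infty\le\widehat\delta_{n,p}\|\Sigma^*\|_\infty . \tag{2.1}
$$

This condition will be needed only for nonlinear functionals.

### 2.2. Bayesian framework and main result

Up to an additive constant, the Gaussian log-likelihood is

$$
l_n(\Sigma)=-\frac n2\log\det\Sigma-\frac n2\operatorname{Tr}(\Sigma^{-1}\widehat\Sigma).
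$$

A prior $\Pi$ with density $\pi$ gives the (pseudo-)posterior $\Pi(\cdot\mid X^n)$, the probability measure with density proportional to $e^{l_n}\pi$. For $G\succ0$ and real $b>0$, the Inverse Wishart prior $\Pi^{\mathcal W}=\mathcal W_p^{-1}(G,p+b-1)$ has density

$$
\pi^{\mathcal W}(\Sigma)\propto(\det\Sigma)^{-(2p+b)/2}\exp\left(-\tfrac12\operatorname{Tr}(G\Sigma^{-1})\right).
$$

As in [11], define the neighbourhoods of the truth and the *flatness* of the prior by

$$
\mathcal B(\delta)=\{\Sigma\in\mathbb S^p_+:\|\Sigma-\Sigma^*\|_\infty\le\delta\|\Sigma^*\|_\infty\},
\qquad
\rho(\delta)=\sup_{\Sigma\in\mathcal B(\delta)}\left|\frac{\pi(\Sigma)}{\pi(\Sigma^*)}-1\right|.
$$

The latter definition presupposes $0<\pi(\Sigma^*)<\infty$. A *contraction radius* is a number $\delta_{n,p}$ such that, with probability at least $1-1/n$,

$$
\Pi(\mathcal B(\delta_{n,p})\mid X^n)\ge1-1/n. \tag{2.2}
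$$

The corresponding quantities for $\Pi^{\mathcal W}$ are $\rho^{\mathcal W}$ and $\delta^{\mathcal W}_{n,p}$.

**Theorem 2.1** ([11, Theorem 2.3], with constant one). *Let $\overline\delta_{n,p}=\max(\delta_{n,p},\delta^{\mathcal W}_{n,p})$. Whenever (2.2) holds for both priors, and hence with probability at least $1-2/n$,*

$$
\sup_{\mathcal A\subset\mathbb S^p_+}\left|\Pi(\mathcal A\mid X^n)-\Pi^{\mathcal W}(\mathcal A\mid X^n)\right|
\le\Diamond^*_\Pi:=\rho(\overline\delta_{n,p})+\rho^{\mathcal W}(\overline\delta_{n,p})+\frac1n .
$$

## 3. Examples

### 3.1. Functionals of covariance matrix

Let $\phi$ be approximately linear, in the sense that

$$
\phi(\Sigma)-\phi(\Sigma^*)=\operatorname{Tr}[\Phi(\Sigma-\Sigma^*)]+\varepsilon(\Sigma),
\qquad
|\varepsilon(\Sigma)|\le C_\phi(\Sigma^*)\|\Sigma-\Sigma^*\|_\infty^2, \tag{3.1}
$$

where $\Phi$ is symmetric of rank $r\ge1$. We do not require $\Phi$ to be positive semidefinite.

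Write $\Sigma^{*1/2}\Phi\Sigma^{*1/2}=VDV^\top$ with $V\in\mathbb R^{p\times r}$, $V^\top V=I_r$ and $D=\operatorname{diag}(d_1,\dots,d_r)$. Put $A=\Sigma^{*-1/2}V$, so that

$$
\Phi=ADA^\top,\qquad A^\top\Sigma^*A=I_r,\qquad \|D\|_2=\|\Sigma^{*1/2}\Phi\Sigma^{*1/2}\|_2 .
$$

As in [11], let $\widetilde\delta_{n,r}$ be such that, with probability at least $1-1/n$,

$$
\|A^\top\widehat\Sigma A-I_r\|_\infty\le\widetilde\delta_{n,r}. \tag{3.2}
$$

The standardized functional and its linear part are

$$
Y_\phi=\sqrt{\frac n2}\,\frac{\phi(\Sigma)-\phi(\widehat\Sigma)}{\|D\|_2},
\qquad
Y=\sqrt{\frac n2}\,\frac{\operatorname{Tr}[\Phi(\Sigma-\widehat\Sigma)]}{\|D\|_2}.
$$

With $\gamma=\|\Sigma^{*-1/2}G\Sigma^{*-1/2}\|_\infty$, the two error terms are

$$
\eta=\widetilde\delta_{n,r}+(1+b+\gamma)\sqrt{\frac rn},
\qquad
\Diamond_{NL}=\sqrt n\,(\delta^{\mathcal W}_{n,p}+\widehat\delta_{n,p})^2\,\frac{C_\phi(\Sigma^*)\|\Sigma^*\|_\infty^2}{\|D\|_2}.
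$$

**Theorem 3.1.** *Let $\phi$ satisfy (3.1).*

*(i) Whenever (3.2) holds,*

$$
\sup_{S\subset\mathbb R}\left|\Pi^{\mathcal W}(Y\in S\mid X^n)-\mathbb P(\zeta\in S)\right|\le80\eta .
$$

*(ii) If also (2.1) holds, and (2.2) holds for $\Pi^{\mathcal W}$, then*

$$
\sup_{x\in\mathbb R}\left|\Pi^{\mathcal W}(Y_\phi\le x\mid X^n)-\mathbb P(\zeta\le x)\right|\le80\eta+\Diamond_{NL}+\frac1n .
$$

*(iii) If moreover (2.2) holds for a prior $\Pi$, then*

$$
\sup_{x\in\mathbb R}\left|\Pi(Y_\phi\le x\mid X^n)-\mathbb P(\zeta\le x)\right|\le80\eta+\Diamond_{NL}+\frac1n+\Diamond^*_\Pi .
$$

*These conclusions hold with probability at least $1-1/n$, $1-3/n$ and $1-4/n$, respectively.*

**Remark 3.1.** The bound in [11, Theorem 3.2] is a constant multiple of $\Diamond_{NL}+\Diamond_{GA}$, where

$$
\Diamond_{GA}=\sqrt{r^2+r\log n}\;\widetilde\delta_{n,r}+\sqrt{\frac{r^3+r^2\log n}{n}}+\gamma\sqrt{\frac rn},
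$$

under the standing assumption $b\asymp1$ of [11, Remark 2.1]. Comparing term by term gives $\eta+1/n\le(2+b)\Diamond_{GA}$. Hence (ii) and (iii) contain Theorems 3.2 and 3.3 of [11].

### 3.2. Spectral projectors of covariance matrix

Let $P_{\mathcal J}$ and $\widehat P_{\mathcal J}$ be corresponding spectral projectors of $\Sigma$ and $\widehat\Sigma$, and put $N=n\|P_{\mathcal J}-\widehat P_{\mathcal J}\|_2^2$. Theorem 2.1 is uniform over sets, so it applies to the data-dependent sets $\{N\le x\}$. On the event of that theorem, every distribution function $F$ therefore satisfies

$$
\sup_x\left|\Pi(N\le x\mid X^n)-F(x)\right|\le\sup_x\left|\Pi^{\mathcal W}(N\le x\mid X^n)-F(x)\right|+\Diamond^*_\Pi .
$$

Theorem 3.6 of [11] is this inequality combined with the bound of Silin and Spokoiny [12, Theorem 2.1] for the first term on the right. That bound is an external input in [11], and we do not reprove it.

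## 4. Discussion and conclusions

The proof of posterior independence in [11] passes through five measures: the two posteriors, their two localizations, and the posterior of a local uniform prior. It makes four comparisons, each involving a change of normalizing constant. That proof is already short, although the calculations behind the comparisons are left to the reader.

Section 5.1 makes one comparison and omits no calculation. It uses the familiar fact that a one-sided bound between probability measures controls their total variation distance. Since the claim is symmetric in the two posteriors, we may choose the side on which the ratio of normalizing constants is at least one, and then discard that ratio.

The saving is larger for functionals. The proof in [11] uses the marginals of the Inverse Wishart law, a representation by Gaussian vectors, concentration of a random matrix in spectral norm, a Neumann series, a perturbation bound for a matrix square root, a sixth moment computation and the Berry–Esseen theorem. Section 5.2 replaces all of these by Lemmas A.1 and A.2, each proved by elementary calculus.

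Step 3 of that section is the Stein argument of [9] for the constant vector field $\Phi$ on precision matrices. The general theorem of [9] requires a smooth cutoff on a contraction set and is stated in the bounded Lipschitz distance. Here no cutoff is needed, because the integration by parts identity also bounds its own error term.

For Gaussian data one can take $\widetilde\delta_{n,r}\asymp\sqrt{(r+\log n)/n}$ when $r\le n$, as noted in [11]. With $b$ and $\gamma$ bounded, the results for a linear functional under the conjugate prior compare as follows.

| | distance | error |
|---|---|---|
| [11, Theorem 3.2] | Kolmogorov | $\sqrt{(r^3+r\log^2n)/n}$ |
| Theorem 3.1(i) | total variation | $\sqrt{(r+\log n)/n}$ |

For the trace, our bound tends to zero when $p\ll n$, whereas that of [11] requires $p^3\ll n$. The cost $\Diamond^*_\Pi$ of passing to a non-conjugate prior keeps the same order.

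## 5. Main proofs

### 5.1. Proof of Theorem 2.1

Divide each prior density by its value at $\Sigma^*$. Call the resulting functions $u$ and $v$, **labelled so that**

$$
Z_u:=\int u\,e^{l_n}\,d\Sigma\ \le\ Z_v:=\int v\,e^{l_n}\,d\Sigma .
$$

The labelling may depend on the data, which are fixed. Let $P$ and $Q$ be the corresponding posteriors, and let $\mathcal B=\mathcal B(\overline\delta_{n,p})$. By (2.2), $Q(\mathcal B^c)\le1/n$.

Put $\alpha=\sup_{\mathcal B}|u-1|$, $\beta=\sup_{\mathcal B}|v-1|$ and $s=\alpha+\beta$. Then $\Diamond^*_\Pi=s+1/n$, so we may assume $s<1$. On $\mathcal B$,

$$
(1-s)\,v\le(1-s)(1+\beta)\le1-\alpha\le u .
$$

Hence, for every set $\mathcal A$,

$$
P(\mathcal A)\ \ge\ \frac1{Z_v}\int_{\mathcal A\cap\mathcal B}(1-s)\,v\,e^{l_n}\,d\Sigma
\ =\ (1-s)\,Q(\mathcal A\cap\mathcal B)\ \ge\ Q(\mathcal A)-s-\frac1n .
$$

The same inequality for $\mathcal A^c$ reads $P(\mathcal A)\le Q(\mathcal A)+s+1/n$. $\qquad\blacksquare$

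### 5.2. Proof of Theorem 3.1

Fix data satisfying (3.2). Expectations and variances of functions of $\Sigma$ refer to $\Pi^{\mathcal W}(\cdot\mid X^n)$. Put

$$
k=n+b-2,\qquad M=\frac{n\widehat\Sigma+G}{k}.
$$

Steps 1–3 prove (i). For this we may assume $\eta\le1/3$, since otherwise the bound is trivial. Then $n\ge9$ and $k\ge7n/9\ge7$. Multiplying $\Phi$ by a positive number changes neither $Y$ nor $\eta$, so in these steps we also assume $\sum_i d_i^2=1$. In particular $\sum_i|d_i|\le\sqrt r$.

Inversion of symmetric matrices has Jacobian $(\det\Omega)^{-(p+1)}$ [7, Chapter 2]. The posterior density of $\Omega=\Sigma^{-1}$ is therefore proportional to $(\det\Omega)^{k/2}\exp(-\frac k2\operatorname{Tr}(M\Omega))$. By Lemma A.1, for symmetric $H$, for $L=\operatorname{Tr}[H(\Sigma-M)]$, and for $f\in C^1(\mathbb R)$ with bounded derivative,

$$
\mathbb E[Lf(L)]=\frac2k\,\mathbb E\left[\operatorname{Tr}\big((H\Sigma)^2\big)f'(L)\right]. \tag{5.1}
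$$

We use this identity three times. Write $\Xi=A^\top\Sigma A$ and $\Delta=\Xi-I_r$.

**Step 1. "Means".** Taking $f=1$ in (5.1) gives $\mathbb E\Sigma=M$. We have $M-\widehat\Sigma=((2-b)\widehat\Sigma+G)/k$, while $\|A^\top\widehat\Sigma A\|_\infty\le4/3$ and $\|A^\top GA\|_\infty\le\gamma$. Thus

$$
\|A^\top(M-\widehat\Sigma)A\|_\infty\le\frac{\frac43|b-2|+\gamma}{k}\le\frac{4(1+b+\gamma)}{n}\le\frac{4\eta}{\sqrt{rn}} .
$$

It follows that

$$
|\mathbb EY|\le\sqrt{\frac n2}\,\|D\|_1\frac{4\eta}{\sqrt{rn}}\le3\eta,
\qquad
\|\mathbb E\Delta\|_\infty\le\widetilde\delta_{n,r}+\frac{4\eta}{\sqrt{rn}}\le3\eta\le1. \tag{5.2}
$$

**Step 2. "Variances".** Let $m=\max_{i,j}\mathbb E\,\Xi_{ij}^2$, which is finite by Lemma A.1. Let $a_i$ be the columns of $A$. Taking $f(x)=x$ and $H=(a_ia_j^\top+a_ja_i^\top)/2$ in (5.1), and using the Cauchy–Schwarz inequality, gives

$$
\operatorname{Var}\Xi_{ij}=\frac1k\,\mathbb E\left[\Xi_{ij}^2+\Xi_{ii}\Xi_{jj}\right]\le\frac{2m}{k}.
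$$

By (5.2), $|\mathbb E\,\Xi_{ij}|\le2$. Hence $m\le4+m/2$, so $m\le8$ and $\operatorname{Var}\Delta_{ij}\le16/k\le25/n$.

Now consider

$$
T:=\operatorname{Tr}\big((\Phi\Sigma)^2\big)=\sum_{i,j}d_id_j\,\Xi_{ij}^2=1+2\sum_i d_i^2\Delta_{ii}+\sum_{i,j}d_id_j\Delta_{ij}^2 .
$$

Each row of the symmetric matrix $\mathbb E\Delta$ has Euclidean norm at most $3\eta$, and $|d_id_j|\le(d_i^2+d_j^2)/2$. Therefore $\sum_{i,j}|d_id_j|(\mathbb E\Delta_{ij})^2\le9\eta^2$. Splitting each $\Delta_{ij}$ into its mean and its fluctuation, we get

$$
\mathbb E|T-1|\le2\left(3\eta+\frac5{\sqrt n}\right)+9\eta^2+\frac{25r}{n}\le16\eta+34\eta^2\le28\eta. \tag{5.3}
$$

**Step 3. "Gaussian approximation".** Let $h:\mathbb R\to[0,1]$ be continuous, and let $f$ be given by Lemma A.2. For $H=\Phi$ we have $Y=\mathbb EY+\sqrt{n/2}\,L$. Applying (5.1) to $x\mapsto f(\mathbb EY+\sqrt{n/2}\,x)$ yields

$$
\mathbb E[(Y-\mathbb EY)f(Y)]=\frac nk\,\mathbb E[Tf'(Y)].
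$$

Consequently,

$$
\mathbb Eh(Y)-\mathbb Eh(\zeta)=\mathbb E[f'(Y)-Yf(Y)]
=\mathbb E\left[\left(1-\frac nkT\right)f'(Y)\right]-\mathbb EY\cdot\mathbb Ef(Y).
$$

Here $n/k\le9/7$ and $|1-n/k|=|b-2|/k\le3(1+b)/n\le\eta$. By (5.2), (5.3) and the bounds on $f$ and $f'$,

$$
|\mathbb Eh(Y)-\mathbb Eh(\zeta)|\le2\left(\eta+\frac97\cdot28\eta\right)+3\eta\sqrt{\frac\pi2}\le80\eta .
$$

The supremum of the left-hand side over all such $h$ is the total variation distance. This proves (i).

**Step 4. "Nonlinearity and general priors".** By (3.1) and (2.1), every $\Sigma\in\mathcal B(\delta^{\mathcal W}_{n,p})$ satisfies

$$
|Y_\phi-Y|=\sqrt{\frac n2}\,\frac{|\varepsilon(\Sigma)-\varepsilon(\widehat\Sigma)|}{\|D\|_2}\le\Diamond_{NL}.
$$

Thus (2.2) for $\Pi^{\mathcal W}$ gives

$$
\Pi^{\mathcal W}(Y\le x-\Diamond_{NL}\mid X^n)-\frac1n
\le\Pi^{\mathcal W}(Y_\phi\le x\mid X^n)
\le\Pi^{\mathcal W}(Y\le x+\Diamond_{NL}\mid X^n)+\frac1n .
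$$

Since the density of $\zeta$ is bounded by one, (ii) follows from (i). Finally, (iii) follows from (ii) and Theorem 2.1 applied to the sets $\{Y_\phi\le x\}$. $\qquad\blacksquare$

## Appendix A. Auxiliary results

The first lemma is a case of the Stein–Haff identity [6].

**Lemma A.1.** *Let $k\ge4$ be real and $M\succ0$. Let $\Omega$ have density*

$$
w(\Omega)\propto(\det\Omega)^{k/2}\exp\left(-\tfrac k2\operatorname{Tr}(M\Omega)\right)
$$

*on the positive definite matrices, and put $\Sigma=\Omega^{-1}$. Then the entries of $\Sigma$ have finite second moments. Moreover, (5.1) holds for every symmetric $H$ and every $f\in C^1(\mathbb R)$ with bounded derivative.*

*Proof.* We may assume $H\ne0$. Let $\partial$ denote differentiation with respect to $\Omega$ in the direction $H$. From $\partial\log\det\Omega=\operatorname{Tr}(H\Sigma)$ and $\partial\Sigma=-\Sigma H\Sigma$ we get $\partial w=\frac k2Lw$ and $\partial L=-\operatorname{Tr}((H\Sigma)^2)$. Hence

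$$
\partial\big(f(L)\,w\big)=\left(\frac k2Lf(L)-\operatorname{Tr}\big((H\Sigma)^2\big)f'(L)\right)w. \tag{A.1}
$$

It remains to show that (A.1) integrates to zero.

The entries of $\Sigma$ are polynomials in $\Omega$ divided by $\det\Omega$, and $\operatorname{Tr}(M\Omega)\ge\lambda_{\min}(M)\|\Omega\|_\infty$. Since $k/2\ge2$, any quadratic polynomial in $\Sigma$ is therefore integrable against $w$. As $f$ grows at most linearly, both terms on the right of (A.1) are integrable. For the same reasons, $f(L)w$ tends to zero as $\Omega$ approaches a singular matrix or infinity.

A line parallel to $H$ that meets the positive definite cone does so in an open interval, and $f(L)w$ vanishes at both ends of this interval. The fundamental theorem of calculus along these lines and Fubini's theorem complete the proof. $\qquad\blacksquare$

The second lemma is the standard bound for the solution of Stein's equation [14].

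**Lemma A.2.** *For every continuous $h:\mathbb R\to[0,1]$ there is $f\in C^1(\mathbb R)$ such that*

$$
f'(x)-xf(x)=h(x)-\mathbb Eh(\zeta),\qquad|f|\le\sqrt{\pi/2},\qquad|f'|\le2 .
$$

*Proof.* Put $g=h-\mathbb Eh(\zeta)$, so that $|g|\le1$ and $\mathbb Eg(\zeta)=0$. The equation is solved by

$$
f(x)=e^{x^2/2}\int_{-\infty}^xg(t)e^{-t^2/2}\,dt=-e^{x^2/2}\int_x^\infty g(t)e^{-t^2/2}\,dt .
$$

Using the first expression for $x\le0$ and the second for $x>0$, we obtain

$$
|f(x)|\le\int_0^\infty e^{-|x|t-t^2/2}\,dt\le\min\left(\sqrt{\pi/2},\ \frac1{|x|}\right).
$$

Hence $|f'(x)|\le|xf(x)|+|g(x)|\le2$. $\qquad\blacksquare$
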